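# Uneven sandwich cuts in rainbow arrangements: the exact criterion, and reductions to cube USOs and P-LCP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borzechowski, Haslebacher, Hoang, Schnider and Weber stated an α-Ham-Sandwich theorem for well-separated arrangements of pseudo-hyperplanes. We show that this statement fails in every dimension d ≥ 3. We replace it by a necessary and sufficient local condition, valid whenever each colorful d-tuple is topologically standard, and by an existence theorem for more general arrangements. We also strengthen the conclusion from counting to arbitrary monotone rules, for arrangements, point sets, oriented matroids and grid unique sink orientations (USOs). Our proof reduces α-Grid-USO to finding the sink of a cube USO, which answers a question of Borzechowski, Fearnley, Gordon, Savani, Schnider and Weber. Finally, we show that α-Ham-Sandwich for strongly well-separated sets, with arbitrary α, is polynomial-time equivalent to the P-matrix linear complementarity problem (P-LCP).

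## 1. Introduction

Throughout, d ≥ 2 and H = H_1 ⊔ … ⊔ H_d is a finite set with nonempty color classes. Put n_i = |H_i| and N = |H|. A *colorful tuple* is an element v of H_1 × … × H_d.

### 1.1 Previous results

Bárány, Hubard and Jerónimo [2] proved that one hyperplane can cut arbitrary prescribed fractions from d well-separated convex bodies in ℝ^d. Breuer [4] gave criteria that allow overlapping supports. The version for finite point sets, called the α-Ham-Sandwich theorem, is due to Steiger and Zhao [3].

The most general discrete statement we know is in [1]. We use the definitions of its arXiv version.

- An *oriented pseudo-hyperplane* h ⊂ ℝ^d is homeomorphic to ℝ^{d−1} and divides ℝ^d into two open sides, h^+ ("above") and h^− ("below").
- A colored family H of these is an *arrangement* if any k ≤ d+1 members meet in a (d−k)-manifold, possibly empty or disconnected, and the complement of their union has finitely many components (*cells*). In particular, no d+1 members share a point.
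- H is *rainbow* if each colorful tuple v meets in exactly one point x_v.
- H is *well-separated* if, for each s ∈ {±}^d, some unbounded cell lies in h^{s_i} for all i and all h ∈ H_i.
- For α ∈ ∏[n_i], an *α-point* lies on one member of H_i and above exactly α_i−1 members of H_i, for each i.

The main theorem of [1] asserts:

> **(S)** A well-separated arrangement has an α-point for every α. If it is rainbow, this point is unique.

That paper also states the existence part for uniform oriented matroids, and it reproves the point-set theorem using grid USOs.

Finding an α-cut is polynomial in fixed dimension [3] and lies in the class UEOPL in general [5]. Borzechowski et al. [6] proved it equivalent to P-LCP when the sets are strongly well-separated and every α_i ∈ {1, n_i}. For general α they reduced it to *α-Grid-USO*: find the vertex of a grid USO with a prescribed outdegree in each dimension. They left open whether α-Grid-USO reduces to sink finding, and whether it lies in Promise-UEOPL.

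### 1.2 New results

Call an arrangement *regular* if for each colorful tuple v some homeomorphism of ℝ^d maps v_i^± onto {±x_i > 0} for all i. Regular arrangements are rainbow. Regularity puts no condition on how members of the same color meet.

**Proposition 1.** For every d ≥ 3, both existence and uniqueness in (S) fail, even for a regular arrangement with d+1 members.

The example also refutes the (β,γ)-separated generalization for arrangements in [1], which contains the existence part of (S). It does not affect the point-set theorem or the planar hardness results of [1].

**Rules.** A *rule* ρ consists of monotone functions ρ_i : 2^{H_i} → {0,1} with ρ_i(∅) = 0 and ρ_i(H_i) = 1. For t ∈ ℝ^H put

A_i(t) = {h ∈ H_i : t_h > 0},  B_i(t) = {h ∈ H_i : t_h ≥ 0}.

We say that t *satisfies* ρ if ρ_i(A_i(t)) = 0 and ρ_i(B_i(t)) = 1 for all i.

For each member h of an arrangement, fix a continuous function f_h that is positive on h^+, negative on h^− and zero on h, such as the signed distance. A *ρ-point* is a point x for which (f_h(x))_h satisfies ρ.

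The α-points are the ρ-points of the *counting rule*, where ρ_i(S) = 1 iff |S| ≥ α_i. Weighted thresholds are another example. Monotonicity cannot be dropped from the uniqueness statements below: a non-monotone ρ_i jumps from 0 to 1 twice along some ordering of parallel hyperplanes.

**Coherence.** A *colorful flat* is an intersection of members of distinct colors, with ℝ^d as the empty intersection. A flat defined by d−1 members is a *colorful curve*. In a regular arrangement a colorful curve is a topological line, and each member of the missing color crosses it once. Call the arrangement *coherent* if, on each colorful curve, all these members cross in the same direction. A *subarrangement* keeps a nonempty subset of each color.

**Theorem 2 (exact criterion).** For a regular arrangement the following are equivalent.

- (a) It is coherent.
- (b) Every subarrangement with d+1 members has an α-point for every α.
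- (c) Every subarrangement has exactly one α-point for every α.
- (d) For every rule ρ there is exactly one ρ-point.

So for regular arrangements, coherence is the weakest hypothesis that passes to subarrangements and gives the conclusion of (S). It implies well-separation, and it is equivalent to well-separation in the plane and for straight hyperplanes (Sections 4 and 7).

Existence needs neither regularity nor the rainbow property. Call an unbounded closed set *one-ended* if each compact subset is contained in a compact subset with connected complement. For a continuous F : ℝ^d → ℝ^d with bounded zero set, let deg F be the degree of F/|F| on a large sphere. Put F_v = (f_{v_1}, …, f_{v_d}).

**Theorem 3 (existence).** Suppose that an arrangement has these properties.

- (E1) Colorful curves are unbounded, and colorful flats defined by at most d−2 members are one-ended.
- (E2) Outside a bounded set, each point of a colorful curve lies above all members of the missing color or below all of them.
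- (E3) deg F_v ≠ 0 for one colorful tuple v.

Then there is a ρ-point for every rule ρ, and the arrangement is well-separated. For d = 2, (E1)–(E3) are together equivalent to well-separation, so (S) is true in the plane.

**Sign systems.** A *sign system* assigns to each colorful tuple v a vector t^v ∈ {−1,0,1}^H whose zeros are exactly v_1, …, v_d. We consider four sources.

1. *A coherent regular arrangement*, with t^v_h = sign f_h(x_v).
2. *Well-separated point sets H_i ⊂ ℝ^d in weak general position*, with t^v_h = sign D_v(h). Here D_v(q) is the determinant with rows (v_1,1), …, (v_d,1), (q,1). Well-separation means that for each s ∈ {±}^d some affine function has sign s_i on H_i for all i. Weak general position means that D_v vanishes at no further point of H.
3. *A well-separated uniform oriented matroid of rank d+1 on H*, with chirotope χ and t^v_h = χ(v_1,…,v_d,h). Well-separation means that for each s some covector equals s_i on H_i for all i.
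4. *A grid USO*. This is an orientation of the product of the complete graphs on the H_i in which every subgrid ∏H'_i has a unique sink. Put t^v_h = 1 if the edge that exchanges h into v is directed away from v, and t^v_h = −1 if it is directed towards v.

A *monotone circuit* has AND and OR gates of fan-in two and no constants. Every ρ_i is computed by one.

**Theorem 4 (all rules, through one cube).** In each of these four settings, every rule ρ is satisfied by t^v for exactly one v.

If the ρ_i are given by monotone circuits with m gates in total, then v can be read off from the sink of a USO of the m-cube. One vertex evaluation in this cube costs one evaluation of the sign system and O(m) further steps. For counting rules one can take m = O(N log N).

In particular, α-Grid-USO is polynomial-time equivalent to finding the sink of a cube USO, and it lies in Promise-UEOPL. The α-Ham-Sandwich problem in setting 2 reduces to the same sink problem for every α.

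Point sets are *strongly well-separated* if their projections to the first d−1 coordinates are well-separated.

**Theorem 5.** For strongly well-separated rational point sets, α-Ham-Sandwich with arbitrary α is polynomial-time equivalent to P-LCP. The same holds for rules given by monotone circuits. No general position is needed.

As in [6], all computational problems here are promise problems.

## 2. The counterexample

*Proof of Proposition 1.* Let g(x) = 1 + x_2² − x_3². Let H_1 = {h, h'} be defined by

f_h = x_1,  f_{h'} = g(x) − x_1.

For i ≥ 2, let H_i consist of the hyperplane x_i = 0, with positive side x_i > 0.

*This is a regular arrangement.* A subfamily that does not contain both h and h' meets in a coordinate subspace, or a graph over one, of the right dimension. The intersection of h, h' and the hyperplanes x_i = 0 (i ∈ I) is empty if 3 ∈ I. Otherwise it consists of two disjoint graphs x_3 = ±√(1+x_2²), each of dimension d−2−|I|. There are finitely many cells because all the sets are semialgebraic. The maps x ↦ x and x ↦ (g(x)−x_1, x_2, …, x_d) are homeomorphisms, so the arrangement is regular.

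*It is well-separated.* Given s ∈ {±1}^d, consider for r ≥ 1 the points

- (1, 2s_2r, s_3r, s_4, …, s_d) if s_1 = 1, where g = 1+3r² > 1;
- (−1, s_2r, 2s_3r, s_4, …, s_d) if s_1 = −1, where g = 1−3r² < −1.

They form a ray on which every member of H_i has sign s_i. This ray lies in an unbounded cell.

*The conclusion fails.* The two colorful intersection points are 0 and (1,0,…,0). The first lies on h and above h'. The second lies on h' and above h. So there are two (2,1,…,1)-points and no (1,…,1)-point. ∎

The proof in [1] uses the claim that points in different cells are separated by some member. Here the set below both h and h' is disconnected, so that claim fails.

## 3. Rules and cubes

For a rule ρ and t ∈ ℝ^H define

R_i(t) = max { min_{h∈S} t_h : S ⊆ H_i, ρ_i(S) = 1 }.

This function is continuous, and it lies between the minimum and the maximum of t on H_i. For every real θ, we have R_i(t) ≥ θ iff ρ_i({h ∈ H_i : t_h ≥ θ}) = 1, and likewise with strict inequalities. Two facts follow.

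- t satisfies ρ iff R_i(t) = 0 for all i.
- A monotone circuit for ρ_i computes R_i when AND and OR are read as min and max.

For a sign system write A_i(v) = A_i(t^v) and B_i(v) = A_i(v) ∪ {v_i}. The *index map* of a subgrid ∏H'_i is

v ↦ (|A_i(v) ∩ H'_i|)_i ∈ ∏{0, …, |H'_i|−1}.

Call the system *nested* if for all v ≠ w there is a color i with

B_i(v) ⊆ A_i(w) or B_i(w) ⊆ A_i(v).

The first inclusion says that no h ∈ H_i has t^v_h ≥ 0 ≥ t^w_h. So nestedness is unchanged when all signs are reversed, and it does not matter which side we count.

**Lemma 6.** If the index map is injective on every subgrid with at most three elements per color, then the system is nested.

*Proof.* Suppose that v ≠ w violate nestedness. For each i we find H'_i ∋ v_i, w_i of size at most three with |A_i(v) ∩ H'_i| = |A_i(w) ∩ H'_i|. This contradicts injectivity.

If v_i = w_i, or if the statements w_i ∈ A_i(v) and v_i ∈ A_i(w) are both true or both false, take H'_i = {v_i, w_i}.

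Otherwise, by symmetry, w_i ∈ A_i(v) and v_i ∉ B_i(w). By assumption there is h ∈ B_i(w) ∖ A_i(v), and h differs from both v_i and w_i. Take H'_i = {v_i, w_i, h}. The two intersections are {w_i} and {h}. ∎

We use the criterion of Szabó and Welzl [8]. A map o : {0,1}^m → {0,1}^m is the outmap of a cube USO (the indicator vector of outgoing edges) iff for all c ≠ c' some coordinate g has c_g ≠ c'_g and o_g(c) ≠ o_g(c'). The construction below is modeled on strategy improvement in games.

**Lemma 7.** In a nested sign system every rule is satisfied by exactly one t^v. This v is given by the sink of a cube USO as described in Theorem 4.

*Proof. Uniqueness.* If t^v and t^w both satisfy ρ and B_i(v) ⊆ A_i(w), then 1 = ρ_i(B_i(v)) ≤ ρ_i(A_i(w)) = 0. This is impossible.

*The cube.* Take disjoint monotone circuits C_i for the ρ_i, and let G be the set of all their gates. Label the two inputs of each gate 0 and 1. A vector c ∈ {0,1}^G selects one input of each gate. Following the selections from the output of C_i leads to an element v_i(c) ∈ H_i. This defines a colorful tuple v(c).

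Give each h ∈ H the value val_c(h) = t^{v(c)}_h, and give each gate the value of its selected input. Then **every output has value 0**.

Let π_g(c) ∈ {0,1} be the *preferred* input of the gate g. This is the input of larger value at an OR gate, the input of smaller value at an AND gate, and input 0 in case of a tie. Put

o(c) = c ⊕ π(c).

To verify the Szabó–Welzl criterion, we must find, for c ≠ c', a gate g with c_g ≠ c'_g and π_g(c) = π_g(c'). Order the gates topologically.

Suppose first that v(c) = v(c'). Let g be the first gate at which c and c' differ. Its inputs have the same values under c and c', so it has the same preference.

Now suppose that v(c) ≠ v(c'). By nestedness and symmetry, B_i(v(c')) ⊆ A_i(v(c)) for some i. So every u ∈ H_i satisfies

(∗)  val_{c'}(u) ≥ 0 ⟹ val_c(u) > 0.

The output of C_i violates (∗). Let g be the first gate of C_i that violates it, and let a and b be the inputs of g selected by c and c' respectively. Then val_c(a) ≤ 0 ≤ val_{c'}(b). Since a and b satisfy (∗),

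val_c(a) ≤ 0 < val_c(b) and val_{c'}(a) < 0 ≤ val_{c'}(b).

Hence a ≠ b, so c_g ≠ c'_g. The two inputs are in the same strict order under c and c', so π_g(c) = π_g(c').

*Existence.* Thus o is the outmap of a USO. At its sink c, every gate selects its preferred input, so every min and max is evaluated correctly. The outputs are 0, so R_i(t^{v(c)}) = 0 for all i. ∎

## 4. Proof of Theorem 3

Define the closed set

X = { x : min_{h∈H_i} f_h(x) ≤ 0 ≤ max_{h∈H_i} f_h(x) for all i }.

Condition (E2) says that X is bounded along colorful curves. The main step passes from curves to the whole space.

**Lemma 8.** Under (E1) and (E2), X is compact.

*Proof.* We show by downward induction on k that X ∩ Y is compact for every colorful flat Y defined by k ≤ d−1 members. The case k = d−1 is (E2), and the case k = 0 is the lemma.

Let k ≤ d−2. Let W be the union of all members of the colors not used to define Y. The set X ∩ Y ∩ W is a finite union of sets covered by the induction hypothesis, so it is compact. By (E1) it lies in a compact K ⊂ Y for which Z = Y ∖ K is connected.

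The set X ∩ Z is closed in Z. It is also open in Z. Indeed, a point x ∈ X ∩ Z is not in W, so all f_h of unused colors have constant signs near x. The conditions that define X for the used colors hold everywhere on Y.

Finally, Y ∩ W contains a colorful curve, so it is unbounded and meets Z. A point of Z ∩ W is not in X. Thus X ∩ Z is a proper open and closed subset of Z, and so it is empty. Hence X ∩ Y ⊆ K. ∎

*Existence.* For a rule ρ put F_ρ(x) = (R_i((f_h(x))_h))_i. Its zeros are the ρ-points. For 0 ≤ λ ≤ 1, the i-th coordinate of (1−λ)F_v + λF_ρ lies between the minimum and the maximum of the f_h with h ∈ H_i. So all zeros of this homotopy lie in X. By Lemma 8,

deg F_ρ = deg F_v ≠ 0,

and F_ρ has a zero.

*Well-separation.* Given s ∈ {±1}^d, take the rule with R_i = min when s_i = 1 and R_i = max when s_i = −1. On every large sphere, F_ρ/|F_ρ| has nonzero degree, so it takes the value s/√d. At such a point every member of H_i has sign s_i. There are finitely many cells, so one cell with these signs is unbounded.

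*The converse in the plane.* Let H be well-separated and d = 2. Condition (E1) is automatic.

Two members meet in a closed discrete set. This set is finite: each arc of one member between consecutive intersection points adds a region, and there are finitely many cells. After adding the point ∞, the arrangement is therefore a finite graph on the sphere. Up to a homeomorphism of the sphere, such a graph is polygonal. So a small Jordan curve Γ around ∞ crosses each member exactly twice and meets every unbounded cell, and beyond Γ the members continue as disjoint rays.

Choose four points on Γ in cells with signs ++, −+, −−, +−. Each member of H_i separates them on Γ according to their i-th sign. So they occur in this cyclic order, up to reversal. The four arcs between them contain alternately only ends of H_1 and only ends of H_2. This gives (E2). Also F_v passes once through the four quadrants along Γ, so deg F_v = ±1.

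*Counting.* In a rainbow arrangement there are ∏n_i points x_v. Each is an α-point for exactly one α, and there are no other α-points. So existence for all α implies uniqueness, as observed in [1]. This completes the proof of (S) for d = 2. ∎

## 5. Proof of Theorem 2

**(a) ⇒ (c).** Regularity and coherence pass to subarrangements. By Theorem 3 and the counting argument, it is enough to check (E1)–(E3).

A colorful flat defined by k members is a closed copy of ℝ^{d−k}, which gives (E1). On a colorful curve, the positive sides of the members of the missing color are rays containing the same end, which gives (E2). Let ψ be the homeomorphism that regularity provides for v. The coordinates of ψ and F_v have the same signs, so the linear homotopy between them vanishes only at x_v. Hence deg F_v = deg ψ = ±1.

**(c) ⇒ (d).** A ρ-point lies on a member of each color, so it is some x_v. Condition (c) says that all index maps of the sign system t^v_h = sign f_h(x_v) are bijective. Apply Lemmas 6 and 7.

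**(d) ⇒ (c).** For a subarrangement H', use the rule with ρ_i(S) = 1 iff |S ∩ H'_i| ≥ α_i.

**(c) ⇒ (b)** is trivial.

**(b) ⇒ (a).** Suppose that h and h' cross a colorful curve in opposite directions. Identify the curve with ℝ so that h^+ meets it in (p,∞) and h'^+ meets it in (−∞,p'). Then p ≠ p', and

p ∈ h'^+ ⟺ p < p' ⟺ p' ∈ h^+.

Consider the subarrangement formed by h, h' and the d−1 members that define the curve. Its two colorful intersection points have the same α, so the other value of α is missed. ∎

The equivalence of (c) and (d) did not use regularity. For every rainbow arrangement, Lemma 6 shows that it suffices to check (c) on subarrangements with at most three members per color.

**Example.** Suppose that each h ∈ H_i is a graph x_i = g_h(x), oriented upwards. Here g_h does not depend on x_i and is λ-Lipschitz in the maximum norm, with λ < 1. The map x ↦ (x_i − g_{v_i}(x))_i is the identity minus a contraction, so the arrangement is regular. On a colorful curve that misses color i we have ‖x−x'‖_∞ = |x_i−x'_i|. So for each h ∈ H_i, the function x_i − g_h(x) increases with x_i along the curve, and the arrangement is coherent. Members of one color may cross many times, so these arrangements need not come from oriented matroids.

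## 6. Proof of Theorem 4

By Lemma 7, it suffices to prove nestedness in each setting.

**Arrangements.** This was shown in Section 5.

**Grid USOs.** Gärtner, Morris and Rüst [7] proved that the index map of a grid USO is a bijection. Subgrids of a USO are USOs, so Lemma 6 applies.

**Point sets.** We use the orientation of transversal hyperplanes, as in [2]. Let K = ∏ conv H_i.

Every c ∈ K is an affinely independent tuple. Otherwise, take an affine dependence with coefficients λ_i and a sign vector s with s_iλ_i ≥ 0. An affine function y with sign s_i on H_i then gives 0 = Σλ_i y(c_i) > 0. So D_c ≠ 0 for all c ∈ K.

Call a nonzero affine function y a *transversal* if it vanishes on all entries of some c ∈ K. Then y = μD_c with μ ≠ 0. For fixed y the admissible c form a convex set, so the sign of μ depends only on y. By compactness of K, the positive transversals and the negative transversals are both closed in the space of nonzero affine functions. So no path of transversals joins a positive one to a negative one.

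Suppose that v ≠ w violate nestedness. Then each H_i contains points p and q with

D_v(p) ≥ 0 ≥ D_w(p) and D_v(q) ≤ 0 ≤ D_w(q).

For 0 ≤ λ ≤ 1 put y_λ = (1−λ)D_v − λD_w. Then y_λ(p) ≥ 0 ≥ y_λ(q), so y_λ has a zero in each conv H_i. Also y_λ ≠ 0, because D_v and D_w have different zero sets. This is a path of transversals from the positive D_v to the negative −D_w, a contradiction.

**Oriented matroids.** By the Folkman–Lawrence theorem, the nonzero covectors are the sign vectors of the points of S^d in an arrangement of signed pseudospheres. We use two standard facts for the uniform case [11, Chapter 5]:

- A nonempty intersection of one or more open sides is an open ball.
- Any d of the pseudospheres are mapped to coordinate equators by a homeomorphism of S^d.

Define f_h and F_v as before. Each colorful tuple v meets in two *vertices*, with sign vectors ±χ(v,·). At each of them F_v has local degree ±1. The local degrees of a map S^d → ℝ^d with finitely many zeros sum to 0. So exactly one of the two vertices has degree +1. Let τ^v be its sign vector.

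Fix a subgrid ∏H'_i and a vector α ∈ ∏[|H'_i|]. Let F_α : S^d → ℝ^d be the map given by the corresponding counting rule on H'. We claim that F_α has at least two zeros. We use the cube construction of [1], which is valid here because the relevant regions are balls.

To a proper face Φ = {x_i = s_i for i ∈ I} of Q = [−1,1]^d, assign the set

U_Φ = {y ∈ S^d : s_i f_h(y) > 0 for all i ∈ I and h ∈ H'_i}.

By well-separation it is nonempty, so it is an open ball. Smaller faces receive smaller sets. By induction over the faces there is a continuous φ : ∂Q → S^d with φ(Φ) ⊆ U_Φ. Its image contains no vertex of the subgrid.

For any such vertex p, extend φ to a map from Q to S^d ∖ {p} ≅ ℝ^d. The i-th coordinate of F_α∘φ is positive on the facet x_i = 1 and negative on the facet x_i = −1. By the Poincaré–Miranda theorem, F_α has a zero other than p. Every zero is a vertex, so we may repeat the argument with p equal to this zero. This proves the claim.

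The subgrid has 2∏|H'_i| vertices, and each is a zero of exactly one F_α. So each F_α has exactly two zeros. Near a zero that is a vertex of v, we have F_α = F_v. Hence exactly one of the two zeros has local degree +1. All index maps of τ are therefore bijective, and τ is nested by Lemma 6.

Finally, write τ^v = ε_v χ(v,·). If v and w differ only in color i, nestedness gives τ^v_{w_i} = −τ^w_{v_i}. Alternation gives χ(v,w_i) = −χ(w,v_i). Hence ε_v = ε_w. So ε is constant, and the system χ(v,·) is nested.

**Complexity.** A comparator consists of one AND gate and one OR gate. The sorting networks of Ajtai, Komlós and Szemerédi [9] therefore give monotone circuits for counting rules with O(N log N) gates, constructible in polynomial time. This reduces α-Grid-USO and α-Ham-Sandwich to finding the sink of a cube USO. That sink problem is a special case of α-Grid-USO, and it lies in Promise-UEOPL [10]. ∎

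## 7. Straight hyperplanes and P-LCP

The problem LCP(M,q) asks for z ≥ 0 with w = Mz+q ≥ 0 and z_g w_g = 0 for all g. A *P-matrix* is a square matrix whose principal minors are all positive. Equivalently, every ζ ≠ 0 has ζ_g(Mζ)_g > 0 for some g. For a P-matrix the LCP has exactly one solution. See [12, §3.3] for both facts.

In this section f_h(x) = ⟨a_h,x⟩ + b_h are affine functions on ℝ^d. We assume only:

**(W)** For each s ∈ {±1}^d there is a point x_s with s_i f_h(x_s) > 0 for all i and all h ∈ H_i.

**Lemma 9.** For each u ≠ 0 there is a color i for which the numbers ⟨a_h,u⟩, h ∈ H_i, are all positive or all negative.

*Proof.* Otherwise each color has a convex combination g_i of its functions whose linear part vanishes at u. These d linear parts are dependent, so Σλ_i g_i is constant for some λ ≠ 0. Choose s with s_iλ_i ≥ 0. The sum is positive at x_s and negative at x_{−s}, a contradiction. ∎

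In particular, colorful normals are independent. Taking u along a colorful line shows that a well-separated arrangement of straight hyperplanes is regular and coherent.

**Proposition 10.** Assume (W), and let ρ be given by monotone circuits with m gates. Then the ρ-points correspond bijectively to the solutions of an LCP with an m × m P-matrix. In particular, there is exactly one ρ-point. For rational data, the LCP and the correspondence are computable in polynomial time.

*Proof.* We encode min and max by complementarity, as in [6, 13]. Take variables x ∈ ℝ^d and one variable y_g for each gate. Put val(h) = f_h(x) and val(g) = y_g. Let e_i be the value of the output of the i-th circuit. For a gate g with inputs l and r put

z_g = η_g(y_g − val(l)),  w_g = η_g(y_g − val(r)),

where η_g = 1 for OR and η_g = −1 for AND. The gate is evaluated correctly iff z_g, w_g ≥ 0 and z_g w_g = 0. So the ρ-points correspond to the solutions of these conditions together with e = 0.

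The maps e, z, w are affine in (x,y). Write e°, z°, w° for their linear parts, obtained by setting all b_h to 0.

*Claim.* If e°(ξ) = 0 and z°_g(ξ)·w°_g(ξ) ≤ 0 for all g, then ξ = 0.

Write ξ = (u,y). The inequalities say that each gate value lies weakly between the values of its two inputs, where h has value ⟨a_h,u⟩. If u ≠ 0, Lemma 9 gives a circuit whose inputs all have the same strict sign. Its output is then nonzero, contrary to e°(ξ) = 0. So u = 0, and then all gate values are 0. This proves the claim.

By the claim, the linear map (e°,z°) : ℝ^{d+m} → ℝ^{d+m} is invertible. So z is an affine coordinate system on {e = 0}. On this space w = Mz+q, where M and q are found by Gaussian elimination.

For ζ ≠ 0, let ξ solve e°(ξ) = 0 and z°(ξ) = ζ. Then ξ ≠ 0 and w°(ξ) = Mζ. By the claim, ζ_g(Mζ)_g > 0 for some g. So M is a P-matrix. ∎

*Proof of Theorem 5.* Write an input point as p = (p',p_d). For x = (a,b) ∈ ℝ^{d−1} × ℝ put

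f_p(x) = ⟨a,p'⟩ + b − p_d.

This is positive iff p lies vertically below the hyperplane with coefficients x. Large multiples of the affine functions that separate the projected sets give (W).

The coefficient of q_d in D_c(q) never vanishes for c ∈ ∏ conv H_i, because the projected entries of c are affinely independent. So the determinant orientation agrees with the vertical orientation for all transversals, or is opposite for all of them. After negating all f_p if necessary, the ρ-points of the counting rule are exactly the α-cuts. For degenerate input this matches the convention of [6]: at most α_i−1 points of H_i lie in the open side, and at least α_i lie in the closed side.

Proposition 10 now gives the reduction to P-LCP. The reverse reduction, already for two points per color, is proved in [6]. ∎

We do not know whether strong well-separation in Theorem 5 can be weakened to well-separation. Under that weaker assumption, with weak general position, Theorem 4 gives a reduction to cube USOs.
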